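# A short proof of near-optimal one-bit phase retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Yuan proved that thresholded gradient descent, suitably initialized, recovers every $k$-sparse signal in an annulus from $m$ Gaussian phaseless bits with error $\tilde O(k/m)$. The core of their work is an approximate invertibility theorem for arbitrary cones. We derive that theorem, and their tessellation theorem, from three short lemmas that use only Gaussian concentration and Bernstein's inequality. The proof also removes a logarithmic factor from the error and gives a basin of convergence of constant radius.

## 1. Setting and results

Fix $0<\alpha\le\beta$ and $\tau>0$. Constants $c,C>0$ depend only on these three numbers and may change from line to line. Write $|u|$ for the Euclidean norm, $B$ for the unit ball, and $\varphi,\Phi$ for the standard normal density and distribution function. Put
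$$\mathbb A=\{u\in\mathbb R^n:\alpha\le|u|\le\beta\},\qquad \operatorname{dist}(u,v)=\min(|u-v|,|u+v|).$$
Let $a,a_1,\dots,a_m$ be independent $N(0,I_n)$ vectors. With $\operatorname{sign}0=1$, define
$$y_u(a)=\mathbf 1\{|\langle a,u\rangle|\ge\tau\},\qquad \xi_{uv}(a)=(y_u(a)-y_v(a))\operatorname{sign}\langle a,u\rangle,$$
$$h(u,v)=\frac1m\sum_i\xi_{uv}(a_i)\,a_i,\qquad H(u,v)=\frac1m\sum_i|\xi_{uv}(a_i)|.$$
The problem is to recover $\pm x$ from the bits $y_x(a_i)$. The vector $h(u,x)$ is the gradient at $u$ of the one-sided $\ell_1$ loss of [1], and $H$ is the normalized Hamming distance.

For a symmetric set $D$, let $\|x\|_D=\sup_{w\in D}\langle w,x\rangle$ and $\omega(D)=\mathbb E\|a\|_D$. Let $\mathcal N(K,r)$ be the least size of an $r$-net of $K$ contained in $K$.

Finally, let $G(u)=2\varphi(\tau/|u|)\,u/|u|$ and let $J$ be its Jacobian. The matrix $J(v)$ is symmetric. With $z=\tau/|v|$, its eigenvalues along $v$ and on $v^\perp$ are
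$$\lambda_\parallel=2z^3\varphi(z)/\tau,\qquad \lambda_\perp=2z\varphi(z)/\tau. \tag{1}$$
For a step size $\eta>0$, set $\kappa_\eta=\sup_{v\in\mathbb A}\|I-\eta J(v)\|_{\rm op}$.

### What was known

The central theorem of Chen and Yuan is the following. Section 3 checks that their contraction constant equals $\kappa_\eta$.

**Theorem ([1, Theorem 4.1]).** *Let $\mathcal C$ be a cone, $K=\mathcal C\cap\mathbb A$, $D=(\mathcal C-\mathcal C)\cap B$ and $\eta=O(1)$. Suppose $r<c$ and $mr\ge C(\log\mathcal N(K,r)+\omega(D)^2)$. With probability at least $1-\mathcal N(K,r)^{-c}$, all $u,v\in K$ with $d=|u-v|\le c\log^{-1/2}(1/r)$ satisfy*
$$|P_{\mathcal C-\mathcal C}(u-v-\eta h(u,v))|\le\big(\kappa_\eta+C\log^{-1/8}\tfrac1r\big)d+C\sqrt{rd}+Cr\log\tfrac1r ,$$
*where $P$ denotes Euclidean projection.*

It yields their convergence theorems [1, Theorems 2.4 and 2.5]. Its proof adapts the analysis of one-bit compressed sensing by Matsumoto and Mazumdar [2], which builds on [3]. That proof treats two distance regimes, analyzes two conditional densities case by case, and separately controls a "double separation" term. It also needs the phaseless tessellation theorem [1, Theorem 2.1], an embedding theorem of Oymak and Recht [4], and a uniform bound on order statistics from [5].

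The sequel [6] streamlines this scheme for monotone quantizers, using moment conditions and a single distance regime. The recent papers [7, 8] establish invertibility conditions for other gradients or measurement models. I know of no other proof of the phaseless theorem.

### What is new

Everything below follows from one estimate.

**Theorem 1.** *Let $K\subset\mathbb A$, let $D\subset B$ be symmetric, let $N\subset K$ be finite and nonempty, and let $0<r\le1$. Suppose*
$$K\subset N+rD,\qquad mr\ge1+\log|N|+\omega(D)^2. \tag{2}$$
*With probability at least $1-e^{-mr}$, for all $u,v\in K$ and $d=|u-v|$,*
$$\|h(u,v)-J(v)(u-v)\|_D\le C\big(d^2+\sqrt{rd}+r\big), \tag{3}$$
$$c\operatorname{dist}(u,v)-Cr\le H(u,v)\le C\big(\operatorname{dist}(u,v)+r\big). \tag{4}$$

Section 2 proves this. Section 3 deduces Theorems 4.1, 2.1, 2.2, 2.4 and 2.5 of [1] in their full generality, with the following improvements. Throughout,
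$$\varepsilon=\frac km\log\frac{mn}{k^2},$$
and $k=n$ is the unstructured case.

| | Chen and Yuan | Here |
|---|---|---|
| Additive term in the invertibility bound | $r\log(1/r)$ | $r$ |
| Error of (thresholded) gradient descent | $\varepsilon\log(m/k)$ | $\varepsilon$ |
| Radius of the basin of convergence | $c/\sqrt{\log(m/k)}$ | $c$ |
| Net scale for tessellation accuracy $\delta$ | $c\delta/\sqrt{\log(1/\delta)}$ | $c\delta$ |

In particular, the efficient algorithms attain the same rate that [1] proves for the intractable Hamming decoder.

The main new step is Lemma A, a union bound over all subsets of rows in which each row is weighted by its own margin. It replaces the two embedding theorems and the order-statistics bound. The one-dimensional integral behind it also gives the tail bound in Lemma B. Together with the formula for the mean in Lemma C, this eliminates the conditional densities.

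Several ingredients are borrowed. Nets combined with margins appear in [4, 5], and splitting a Gaussian vector along a plane appears in [1, 2]. The Gaussian identity for $G$ used in Lemma C is classical; see [9] for its use in nonlinear sensing.

## 2. Proof of Theorem 1

We may assume $n\ge2$, by appending a zero coordinate to $K$ and $D$ if necessary. Write $\omega=\omega(D)$ and note that $\|\cdot\|_D\le|\cdot|$. Assume (2) throughout this section.

### Two textbook inequalities

*Bernstein's inequality* [10, Theorem 2.10]. If $Y_i$ are independent copies of $Y$ and $\mathbb E|Y|^j\le j!\,\sigma$ for all integers $j\ge2$, then
$$\Big|\frac1m\sum_iY_i-\mathbb EY\Big|\le2\sqrt{\sigma t/m}+t/m$$
with probability at least $1-2e^{-t}$.

*Gaussian concentration* [10, Theorem 5.5]. If $F$ is $L$-Lipschitz, then $\mathbb Ee^{F(a)}\le e^{\mathbb EF(a)+L^2/2}$.

We use the latter as follows. Let $Q$ be an orthogonal projection, and fix $\xi\in\{0,\pm1\}^m$ with $s$ nonzero entries. Then $\sum_i\xi_iQa_i$ has the law of $\sqrt s\,Qa$, and $\mathbb E\|Qa\|_D\le\omega$ by Jensen's inequality. So for $\lambda>0$,
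$$\mathbb E\exp\Big(\lambda\Big\|\sum_i\xi_iQa_i\Big\|_D\Big)\le e^{\lambda\sqrt s\,\omega+\lambda^2s/2}\le e^{\omega^2/2+\lambda^2s}. \tag{5}$$

### Margins

For $p\in\mathbb A$, let the *margin* $\mu_p(a)$ be the distance from $\langle a,p\rangle$ to $\{-\tau,0,\tau\}$. Clearly
$$|\langle a,u-p\rangle|<\mu_p(a)\ \Longrightarrow\ y_u(a)=y_p(a)\ \text{ and }\ \operatorname{sign}\langle a,u\rangle=\operatorname{sign}\langle a,p\rangle. \tag{6}$$
The margin is a function of $b=\langle a,p\rangle/|p|\sim N(0,1)$. Since $e^{2|t|}\varphi(t)\le3$, for every $s>0$ we have
$$\mathbb E\,e^{2|b|-\mu_p(a)/s}\le3\sum_{\theta\in\{-\tau,0,\tau\}}\int_{\mathbb R}e^{-|\,|p|t-\theta|/s}\,dt\le\frac{18s}{\alpha}. \tag{7}$$

### Rounding to a net point

By (6), replacing $u$ by $p$ affects only the rows in
$$S(u,p)=\{i:|\langle a_i,u-p\rangle|\ge\mu_p(a_i)\}.$$
For any set $S$ of rows, let $W(S)=\sup_{w\in D}\sum_{i\in S}|\langle a_i,w\rangle|$.

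**Lemma A.** *Fix $p\in\mathbb A$. With probability at least $1-e^{-4mr}$, every $u\in p+rD$ satisfies*
$$|S(u,p)|+W(S(u,p))\le Cmr.$$

*Proof.* Put $\gamma_i=\mu_p(a_i)/r$ and
$$Z=\sum_{S\subset[m]}\exp\Big(|S|+2W(S)-\sum_{i\in S}\gamma_i\Big).$$
For $S=S(u,p)$, taking $w=(u-p)/r\in D$ shows that $\sum_{i\in S}\gamma_i\le W(S)$. Hence $|S|+W(S)\le\log Z$ for all such $u$ at once. It remains to bound $Z$.

Write $a_i=b_i\,p/|p|+Qa_i$, where $Q$ projects onto $p^\perp$. For each fixed $S$,
$$W(S)\le\sum_{i\in S}|b_i|+\max_{\xi\in\{\pm1\}^S}\Big\|\sum_{i\in S}\xi_iQa_i\Big\|_D .$$
The vectors $Qa_i$ are independent of the pairs $(b_i,\gamma_i)$. Bound the exponential of the maximum by a sum over the $2^{|S|}$ sign patterns. Then (5) with $\lambda=2$ and (7) with $s=r$ give
$$\mathbb EZ\le e^{\omega^2/2}\sum_{S}\big(2e^5\,\mathbb Ee^{2|b_1|-\gamma_1}\big)^{|S|}\le e^{\omega^2/2}(1+Cr)^m\le e^{Cmr}.$$
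Markov's inequality finishes the proof. ∎

### A fixed pair

**Lemma B.** *Fix $p,q\in\mathbb A$ and let $\rho=\operatorname{dist}(p,q)$. Then $\mathbb EH(p,q)\le C\rho$. With probability at least $1-7e^{-4mr}$,*
$$|H(p,q)-\mathbb EH(p,q)|+\|h(p,q)-\mathbb Eh(p,q)\|_D\le C(\sqrt{r\rho}+r).$$

*Proof.* Write $\xi=\xi_{pq}(a)$. If $\rho=0$ then $\xi=0$, so assume $\rho>0$. Take an orthonormal basis, beginning with $p/|p|$, of a plane containing $p$ and $q$. Let $b,b'$ be the coordinates of $a$ in this basis, and put $R=|b|+|b'|$. The variable $\xi$ depends only on $(b,b')$.

If $\xi\ne0$, then (6), applied to both $u=q$ and $u=-q$, gives $\mu_p(a)\le\rho R$. Thus $|\xi|\le e^{R-\mu_p(a)/\rho}$ always. By (7),
$$\mathbb E|\xi|e^R\le\mathbb Ee^{2|b'|}\cdot\mathbb Ee^{2|b|-\mu_p(a)/\rho}\le C\rho .$$
So $\mathbb EH(p,q)\le C\rho$, and each $Y\in\{|\xi|,\xi b,\xi b'\}$ satisfies $\mathbb E|Y|^j\le j!\,C\rho$. Apply Bernstein's inequality to these three variables with $t=4mr$. Outside an event of probability $6e^{-4mr}$, this gives the claimed bound for $H$ and for the component of $h$ in the plane. In particular, $s:=mH(p,q)\le Cm(\rho+r)$.

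The remaining component of $h$ is $V=\frac1m\sum_i\xi_{pq}(a_i)Qa_i$, where $Q$ projects onto the orthogonal complement of the plane. It has mean zero, and it vanishes if $s=0$. Otherwise, condition on the planar coordinates of all rows and use (5) with $\lambda=\sqrt{mr/s}$. The right side of (5) is at most $e^{2mr}$. By Markov's inequality, except with probability $e^{-4mr}$,
$$\|V\|_D\le6\sqrt{rs/m}\le C(\sqrt{r\rho}+r).\qquad∎$$

### The means

**Lemma C.** *For $p,q\in\mathbb A$,*
$$|\mathbb Eh(p,q)-(G(p)-G(q))|\le C|p-q|^2,\qquad \mathbb EH(p,q)\ge c\operatorname{dist}(p,q).$$

*Proof.* Let $\psi_p=y_p(a)\operatorname{sign}\langle a,p\rangle$. The component of $a$ orthogonal to $p$ is independent of $\psi_p$. So, with $b\sim N(0,1)$,
$$\mathbb E[\psi_p\,a]=\mathbb E\big[|b|\mathbf 1\{|b|\ge\tau/|p|\}\big]\frac p{|p|}=G(p).$$
Next,
$$\xi_{pq}(a)-(\psi_p-\psi_q)=y_q(a)\big(\operatorname{sign}\langle a,q\rangle-\operatorname{sign}\langle a,p\rangle\big).$$
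This vanishes unless $|\langle a,p-q\rangle|\ge\tau$, so its absolute value is at most $2\langle a,p-q\rangle^2/\tau^2$. For every unit vector $w$, Cauchy–Schwarz gives $\mathbb E\big[\langle a,p-q\rangle^2|\langle a,w\rangle|\big]\le\sqrt3\,|p-q|^2$. The first claim follows.

For the second, replace $q$ by $-q$ if necessary so that $\langle p,q\rangle\ge0$. Write the projection of $a$ onto a plane containing $p,q$ as $L\theta$. Here $\theta$ is uniform on the unit circle, and $L$ is independent of it with $\mathbb P(L\ge t)=e^{-t^2/2}$. Given $\theta$, the events $y_p=1$ and $y_q=1$ are nested. Therefore
$$\mathbb EH(p,q)=\mathbb E\,\big|f(|\langle\theta,p\rangle|)-f(|\langle\theta,q\rangle|)\big|,\qquad f(s)=e^{-\tau^2/(2s^2)}.$$
Let $\Gamma$ be the arc within angle $\pi/12$ of the bisector of $p$ and $q$. On $\Gamma$ both inner products lie in $[\alpha/2,\beta]$, where $f'\ge c$. Hence
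$$\mathbb EH(p,q)\ge c\int_\Gamma|\langle\theta,p-q\rangle|\,d\theta\ge c|p-q|,$$
because the integral of $|\cos|$ over any interval of length $\pi/6$ is at least a positive absolute constant. ∎

### Conclusion of the proof

Apply Lemma A to every point of $N$ and Lemma B to every pair. By (2), the total failure probability is at most $8|N|^2e^{-4mr}\le e^{-mr}$.

Given $u,v\in K$, choose $p,q\in N$ with $u-p,\ v-q\in rD$. By (6), $\xi_{uv}(a_i)=\xi_{pq}(a_i)$ for $i\notin S(u,p)\cup S(v,q)$. On the other rows they differ by at most $2$. Lemma A therefore gives
$$\|h(u,v)-h(p,q)\|_D+|H(u,v)-H(p,q)|\le Cr. \tag{8}$$
Since $|p-q|\le d+2r$, Lemmas B and C give
$$\|h(p,q)-(G(p)-G(q))\|_D\le C(d^2+\sqrt{rd}+r).$$

Now $G(u)=F(|u|^2)u$, where $F(t)=\sqrt{2/(\pi t)}\,e^{-\tau^2/(2t)}$ extends smoothly to $t=0$. So the first two derivatives of $G$ are bounded on $\beta B$, independently of $n$. By Taylor's theorem,
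$$|G(p)-G(q)-J(v)(u-v)|\le C(r+d^2).$$
Adding the last three displays proves (3).

Lemmas B and C and the AM–GM inequality also give $c\rho-Cr\le H(p,q)\le C(\rho+r)$, where $\rho=\operatorname{dist}(p,q)$. Since $|\rho-\operatorname{dist}(u,v)|\le2r$, (8) yields (4). ∎

## 3. The theorems of Chen and Yuan

### Approximate invertibility

**Corollary 2.** *Let $\mathcal C\ne\{0\}$ be a cone, $K=\mathcal C\cap\mathbb A$ and $D=(\mathcal C-\mathcal C)\cap B$. Suppose $r\le1$ and $mr\ge3(\log\mathcal N(K,r)+\omega(D)^2)$. With probability at least $1-e^{-mr}$, for all $\eta>0$ and $u,v\in K$, with $d=|u-v|$,*
$$|P_{\mathcal C-\mathcal C}(u-v-\eta h(u,v))|\le(\kappa_\eta+C\eta d)\,d+C\eta(\sqrt{rd}+r).$$

*Proof.* Since $D$ contains a unit vector, $\omega(D)^2\ge2/\pi$. So a minimal $r$-net of $K$ satisfies (2). On the ray through a unit vector $w$, the point nearest to $x$ is $\langle x,w\rangle_+w$, at squared distance $|x|^2-\langle x,w\rangle_+^2$. Hence $|P_{\mathcal C-\mathcal C}x|=\|x\|_D$. Now apply (3). ∎

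In [1] the contraction constant is written as the supremum of $\sqrt{(1-\eta g_\eta)^2+\eta^2h_\eta^2}$, for two explicit functions $g_\eta,h_\eta$ on the planar annulus. At the point $|v|(\cos\theta,\sin\theta)$, their formulas read
$$g_\eta=\lambda_\parallel\cos^2\theta+\lambda_\perp\sin^2\theta,\qquad h_\eta=(\lambda_\perp-\lambda_\parallel)\sin\theta\cos\theta.$$
The expression under the root therefore equals $(1-\eta\lambda_\parallel)^2\cos^2\theta+(1-\eta\lambda_\perp)^2\sin^2\theta$, and their constant is exactly $\kappa_\eta$. Restricting Corollary 2 to $d\le c\log^{-1/2}(1/r)$ gives [1, Theorem 4.1].

### Convergence

Let $\Sigma_k$ be the set of vectors with at most $k$ nonzero entries, and let $T_k$ keep the $k$ entries of largest magnitude. Both algorithms of [1] are
$$x_{t+1}=T_k\big(x_t-\eta h(x_t,x)\big),\qquad \eta=\tau\sqrt{\pi e/2}.$$
The case $k=n$ is plain gradient descent.

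By (1), the eigenvalues of $\eta J$ are $z^3e^{(1-z^2)/2}$ and $ze^{(1-z^2)/2}$, with $z\in[\tau/\beta,\tau/\alpha]$. They lie in $(0,3^{3/2}/e]\subset(0,2)$, so $\kappa_\eta<1$. For sparse signals, [1, Theorem 2.5] assumes that both are within $0.49$ of $1$ on a slightly larger interval. That assumption implies $\kappa_\eta<1/2$.

**Corollary 3.** *Suppose $k=n$ or $\kappa_\eta<1/2$, and let $m\ge Ck\log(en/k)$. There is a constant $c_0>0$ such that, with probability at least $1-e^{-m\varepsilon}$, the following holds. For all $x\in\Sigma_k\cap\mathbb A$, all $x_0\in\Sigma_k$ with $\operatorname{dist}(x_0,x)\le c_0$, and all $t\ge0$,*
$$\operatorname{dist}(x_t,x)\le(1-c)^t\operatorname{dist}(x_0,x)+C\varepsilon.$$
*In particular, the error is at most $C\varepsilon$ for all $t\ge C\log(m/k)$.*

*Proof.* Apply Theorem 1 on the annulus with radii $\alpha/2$ and $2\beta$. Let $K$ be its intersection with $\Sigma_k$, let $D=\Sigma_{2k}\cap B$, and let $N$ be a minimal $r$-net of $K$. The standard estimates for sparse vectors [11] are
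$$\log|N|\le k\log(en/k)+k\log(1+4\beta/r),\qquad\omega(D)^2\le Ck\log(en/k).$$
So (2) holds with $r=C\varepsilon$. This $r$ is as small as we wish when the constant in the hypothesis on $m$ is large.

Since $h(\cdot,x)=h(\cdot,-x)$, we may assume $|x_0-x|=\operatorname{dist}(x_0,x)$. Put $d_t=|x_t-x|$ and $\tilde x=x_t-\eta h(x_t,x)$. If $k=n$, then $d_{t+1}=\|\tilde x-x\|_D$. In general, expanding $|x_{t+1}-\tilde x|^2\le|x-\tilde x|^2$ gives
$$d_{t+1}^2\le2\langle\tilde x-x,x_{t+1}-x\rangle\le2d_{t+1}\|\tilde x-x\|_D.$$

Define $\delta>0$ by $1-3\delta=\kappa_\eta$ if $k=n$, and by $1-3\delta=2\kappa_\eta$ otherwise. Take $c_0\le\alpha/2$ small. Whenever $d_t\le c_0$, we have $x_t\in K$, so (3) and AM–GM give
$$d_{t+1}\le(1-3\delta)d_t+C(d_t^2+\sqrt{rd_t}+r)\le(1-\delta)d_t+C'r .$$
We may assume $C'r\le\delta c_0$. By induction, $d_t\le c_0$ and $d_t\le(1-\delta)^td_0+C'r/\delta$ for all $t$. ∎

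This contains [1, Theorems 2.4 and 2.5].

### Tessellation and Hamming decoding

**Corollary 4.** *Let $K\subset\mathbb A$, $0<\delta\le1$ and $0<s\le c\delta$. Put $K_{(s)}=(K-K)\cap sB$, and suppose*
$$m\ge C\Big(\frac{\omega(K_{(s)})^2}{\delta^3}+\frac{1+\log\mathcal N(K,s)}{\delta}\Big).$$
*With probability at least $1-e^{-c\delta m}$, the following hold for all $u,v,x\in K$.*

1. *If $\operatorname{dist}(u,v)\le2\delta$, then $H(u,v)\le C\delta$.*
2. *If $\operatorname{dist}(u,v)\ge2\delta$, then $H(u,v)\ge c\operatorname{dist}(u,v)$.*
3. *Suppose at most $\zeta m$ bits of $x$ are corrupted, and $x^*\in K$ minimizes the Hamming distance to the observed bits. Then $\operatorname{dist}(x^*,x)\le2\delta+C\zeta$.*

*Proof.* Take $r=c\delta$, $D=r^{-1}K_{(s)}$ and a minimal $s$-net $N$. Then (2) holds. For small enough $c$, (4) gives the first two claims. The third follows from the second, because $H(x^*,x)\le2\zeta$ by the triangle inequality. ∎

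Theorems 2.1 and 2.2 of [1] follow on taking $s=c\delta/\sqrt{\log(1/\delta)}$.

## 4. Initialization and optimality

Nothing above depends on this section. For an end-to-end statement, we include the two standard complementary arguments, essentially as in [1].

**Initialization.** Let $\bar y=\frac1m\sum_iy_x(a_i)$ and $M=\frac1m\sum_i(2y_x(a_i)-1)a_ia_i^\top$. Let $U$ index the $k$ largest diagonal entries of $M$. The spectral estimate $x_0$ is a top eigenvector of the $U\times U$ block, padded with zeros and scaled to length $-\tau/\Phi^{-1}(\bar y/2)$.

**Proposition 5.** *The bound $\operatorname{dist}(x_0,x)\le c_0$ holds in each of the following senses.*

1. *For a fixed $x\in\Sigma_k\cap\mathbb A$, with probability at least $1-n^{-9}$, if $m\ge Ck^2\log(en)$.*
2. *For all $x\in\Sigma_k\cap\mathbb A$ at once, with probability at least $1-3e^{-m\varepsilon}$, if $m\ge Ck^3\log(en)$, or if $k=n$ and $m\ge Cn$.*

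*Proof.* Put $z=\tau/|x|$ and $\hat x=x/|x|$. Rotation invariance and $\int_z^\infty(t^2-1)\varphi(t)\,dt=z\varphi(z)$ give
$$\mathbb E\bar y=2\Phi(-z),\qquad\mathbb EM=(2\mathbb E\bar y-1)I+4z\varphi(z)\,\hat x\hat x^\top .$$
Let $\Delta_j$ be the maximum of $|\bar y-\mathbb E\bar y|$ and the operator norms of the $j\times j$ principal blocks of $M-\mathbb EM$.

If $U$ misses an index $l$ in the support of $x$, it contains an index outside that support. Comparing the two diagonal entries gives $\hat x_l^2\le C\Delta_1$. Thus $|\hat x_{U^c}|^2\le Ck\Delta_1$.

The $U\times U$ block of $\mathbb EM$ has top eigenvector $\hat x_U$ and eigengap at least $c|\hat x_U|^2$. By the Davis–Kahan theorem [11], a symmetric perturbation $E$ moves the unit top eigenvector, up to sign, by at most $C\|E\|_{\rm op}/\text{gap}$. Since $\Phi^{-1}$ is smooth,
$$\operatorname{dist}(x_0,x)\le C\big(\Delta_k+\sqrt{k\Delta_1}\big) \tag{9}$$
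whenever the right side is sufficiently small. The second term is absent if $k=n$.

Fix $x$. Apply Bernstein's inequality to $y_x(a)$ and to $(2y_x(a)-1)\langle a,w\rangle^2/2$. Let $w$ range over $1/4$-nets, each of size at most $9^j$, of the $\binom nj$ coordinate spheres. This gives $\Delta_j\le C\sqrt{t/m}$ with probability at least $1-e^{-t}$, whenever $j\log(en/j)\le t\le m$. Taking $t=10j\log(en)$ for $j=1$ and $j=k$ proves claim 1.

For claim 2, take $N$ and $r$ from the proof of Corollary 3. The preceding bound with $t=2mr$ gives $\Delta_k\le C\sqrt r$ at every point of $N$. Rounding $x$ to $N$ changes the means by at most $Cr$, and changes at most $Cmr$ bits by (4).

For a fixed set $S$ and unit vector $w$, we have $\mathbb E\exp(\frac14\sum_{i\in S}\langle a_i,w\rangle^2)=2^{|S|/2}$. Take a union bound over the $1/4$-nets and the $e^{Cmr\log(1/r)}$ sets of size at most $Cmr$. It shows that the changed bits alter each $k\times k$ block by at most $Cr\log(1/r)$ in operator norm.

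Each of these three events fails with probability at most $e^{-mr}$. On their intersection, $\Delta_1\le\Delta_k\le C\sqrt\varepsilon$ for all $x$, and (9) proves claim 2. ∎

So spectral initialization followed by $O(\log(m/k))$ gradient steps achieves error $O(\varepsilon)$. For a fixed sparse signal this takes $O(k^2\log n)$ measurements, compared with $O(k^2\log n\,\log^2(m/k))$ in [1].

**Lower bound** ([1, Theorem 2.3]). Let $\beta>\alpha$ and $m\ge k$, and allow arbitrary $a_i$. The hyperplanes $\langle a_i,u\rangle=\pm\tau$ cut a $k$-dimensional subspace into at most $\sum_{j\le k}\binom{2m}j\le(2em/k)^k$ open cells. The bits are constant on each cell. A decoder with uniform error $\delta$ therefore covers the annulus in that subspace, up to a null set, by two $\delta$-balls per cell. Comparing volumes,
$$(\beta-\alpha)^k\le\beta^k-\alpha^k\le2(2em\delta/k)^k .$$
Hence $\delta\ge(\beta-\alpha)k/(4em)$, and the rate $\varepsilon$ is optimal up to its single logarithm.
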